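# A classification of the hypergeometric determinants that have a product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T(x,y)$ be a quotient of products of factorials of linear forms. We determine all $T$ for which the determinants $\det_{0\le i,j\le n-1}(T(x+i,y+j))$ have a product formula. These are the determinants that Dodgson's condensation evaluates in product form. Apart from two families of Cauchy–Vandermonde type and a bordered Cauchy determinant, there is exactly one: the determinant that Krattenthaler found in connection with totally symmetric self-complementary plane partitions. If $T$ involves more than one linear form, it is enough to assume that each determinant separately splits into linear factors, with finitely many slopes in all. As an application, we decide when the determinant for nonintersecting lattice paths between two arithmetic progressions of points has a product formula.

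## 1. Introduction

In his paper on the Robbins–Zeilberger constant term, Krattenthaler [10, Theorem 10] proved that

$$\det_{0\le i,j\le n-1}\left(\frac{(x+y+i+j-1)!}{(x+2i-j)!\,(y+2j-i)!}\right)=\prod_{i=0}^{n-1}\frac{i!\,(x+y+i-1)!\,(2x+y+2i)_i\,(x+2y+2i)_i}{(x+2i)!\,(y+2i)!}.\tag{1.1}$$

This extends a determinant of Andrews and Burge [4] that counts totally symmetric self-complementary plane partitions. The contiguous minors of the matrix in (1.1) belong to the same two-parameter family. Therefore, as Amdeberhan observed (see [10, Section 1]), Dodgson's condensation proves (1.1) by induction. Many other determinants have been evaluated in this way [1, 2, 3, 16], [11, Section 2.3]. However, the method needs the answer in advance, and it does not say when an answer exists.

**Problem.** *For which $T$ do the determinants*

$$D_n(x,y)=\det_{0\le i,j\le n-1}\big(T(x+i,y+j)\big)\tag{1.2}$$

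*have a product formula?*

We solve this problem. Since $D_1=T$, the entries must be products themselves. So let $T$ be a *factorial term*, that is, a finite product $\lambda^x\kappa^y\prod_k\Gamma(a_kx+b_ky+c_k)^{\pm1}$ with $a_k,b_k\in\mathbb Z$ and $c_k\in\mathbb C$. Then $D_n/T^n$ is a rational function.

A *linear factor* is a polynomial of degree one in which the variables have rational coefficients; its constant term may be complex. The *slope* of $ax+by+c$ is $(a:b)$. A rational function *splits* if it is a nonzero constant times a product of linear factors and their reciprocals.

We say that $T$ *has a product formula* if no $D_n$ vanishes identically and a single split rational function of $x,y,n$ equals

$$\frac{D_{n+1}(x,y)\,D_{n-1}(x+1,y+1)}{D_n(x,y)\,D_n(x+1,y+1)}\tag{1.3}$$

for all $n\ge1$. Every evaluation $D_n=\prod_{k=0}^{n-1}H(x,y,k)$, with $H$ a factorial term in three variables, has this property, because (1.3) is then $H(x,y,n)/H(x+1,y+1,n-1)$. Conversely, (1.3) gives $D_n$ as an explicit product by telescoping.

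Two terms are *equivalent* if they have the same cross ratio

$$\frac{T(x+1,y)\,T(x,y+1)}{T(x,y)\,T(x+1,y+1)}.$$

Their matrices then differ only by row and column factors. For example, a factor $\Gamma(z)$ of a factorial term may be replaced by $1/\Gamma(1-z)$. The *symmetries* are the translations of $(x,y)$, the reflections $x\mapsto-x$ and $y\mapsto-y$, and the transposition $x\leftrightarrow y$. We call $T$ *univariate* if its cross ratio is a function of a single linear form.

**Theorem 1.** *Let $T$ be a factorial term for which no $D_n$ vanishes identically. Then $T$ has a product formula if and only if, up to symmetries, it is equivalent to one of*

$$\frac{\Gamma(x+ay+b)}{\Gamma(x+cy+d)},\tag{1.4a}$$

$$\frac{\Gamma(x+ay+b)\,\Gamma(x-ay+b)}{\Gamma(x+cy+d)\,\Gamma(x-cy+d)},\tag{1.4b}$$

$$\frac{L}{(L^2-u^2)(L^2-v^2)},\qquad L=\alpha x+\beta y,\quad u=\frac{\alpha+\beta}2,\quad v=\frac{\alpha-\beta}2,\tag{1.4c}$$

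$$\Gamma(x+y)\,\Gamma(y-2x)\,\Gamma(x-2y).\tag{1.4d}$$

*Here $a,c\in\mathbb Q$ and $b,d\in\mathbb C$, and $\alpha,\beta$ are coprime nonzero integers.*

For a univariate term, $D_n/T^n$ splits for trivial reasons. For all other terms we need no assumption on how the factors depend on $n$, beyond a finiteness condition.

**Theorem 2.** *Let $T$ be a factorial term that is not univariate. Suppose that $D_n/T^n$ splits for each $n$, and that only finitely many slopes occur altogether. Then, up to symmetries, $T$ is equivalent to (1.4a), (1.4b) or (1.4d). In particular, $T$ has a product formula.*

The determinants of (1.4a) and (1.4b) are instances of Krattenthaler's Vandermonde-type lemma [9], [11, Lemma 3]; see also its extensions by Warnaar [15] and Noumi [13]. They include MacMahon's box formula and the determinant in [1]. The term (1.4c) is a multiple of the mixed second difference of $1/L$, so its determinant is a bordered Cauchy determinant. The term (1.4d) gives (1.1), with $2x-y$ and $2y-x$ in place of $x$ and $y$. Thus (1.1) is the only sporadic case. It admits no further parameter, and it has no analogue with other slopes or with more factorials.

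The earlier work known to us goes in the opposite direction: it finds and verifies individual formulas, as in the computer-assisted work of Amdeberhan and Zeilberger [3]. Our result is a converse in the spirit of Bochner's theorem on orthogonal polynomials [5].

Some ingredients are standard. The recurrence (2.2) below is a form of the discrete Toda equation, whose product solutions Kamioka [8] used to construct generating functions for reverse plane partitions. The limit in Lemma A2 is a dispersionless limit (cf. [14]). An identity $Y+Z=1$ between split functions defines a pencil of curves of the kind studied by Falk and Yuzvinsky [6]. We use no results from these theories.

The theorems concern families that are closed under shifts of the indices. They do not classify the special lines or points of the $(x,y)$-plane on which further determinants factor, such as the one of Mills, Robbins and Rumsey [12]. We also do not treat $q$-analogues.

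In Section 2 we rewrite the problem as a recurrence, verify the four cases, and show that the recurrence separates into one recurrence for each slope. Sections 3 and 4 prove Theorem 2, for unbalanced and for balanced terms respectively. Section 5 treats univariate terms and completes the proof of Theorem 1. Section 6 contains the application to lattice paths. Three lemmas on the recurrence for a single slope are proved in the Appendix.

## 2. Transformation of the problem into a recurrence

Put $\tau_n(x,y)=D_n(x-\frac{n-1}2,y-\frac{n-1}2)$ and $\tau_0=1$. For a function $g$ write

$$g^{\pm\pm}=g(x\pm\tfrac12,y\pm\tfrac12),\qquad \square g=\frac{g^{+-}g^{-+}}{g^{++}g^{--}}.$$

Dodgson's formula [11, Section 2.3] reads

$$\tau_{n+1}\tau_{n-1}=\tau_n^{++}\tau_n^{--}-\tau_n^{+-}\tau_n^{-+}.\tag{2.1}$$

Let $Y_n=\square\tau_n$ and $Z_n=\tau_{n+1}\tau_{n-1}/(\tau_n^{++}\tau_n^{--})$. Then $Z_n$ is the quotient (1.3) at $(x-\frac n2,y-\frac n2)$. Using (2.1), and applying $\square$ to the definition of $Z_n$, we get

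$$Z_n=1-Y_n,\qquad Y_{n+1}Y_{n-1}=Y_n^{++}Y_n^{--}\,\square Z_n,\qquad Y_0=1,\quad Y_1=\square T.\tag{2.2}$$

So $Y_n$ and $Z_n$ depend only on the equivalence class of $T$. A reflection reverses the order of the rows or of the columns. Apart from the change of variables, it replaces $Y_n$ by $1/Y_n$ and $Z_n$ by $-Z_n/Y_n$.

**Proposition 3.** *The terms (1.4a)–(1.4d) and their images under symmetries have product formulas, provided that no $D_n$ vanishes identically.*

*Proof.* We exhibit solutions of (2.2) in which both $Y_n$ and $Z_n$ split as functions of $x,y,n$.

Suppose that $Y_n=\mathcal A/\mathcal B$, where $\mathcal A$ and $\mathcal B$ are products of factors $\alpha x+\beta y+\gamma n+\delta$, with $2\gamma=\pm(\alpha+\beta)$ in $\mathcal A$ and $2\gamma=\pm(\alpha-\beta)$ in $\mathcal B$. Then

$$\mathcal A_{n+1}\mathcal A_{n-1}=\mathcal A_n^{++}\mathcal A_n^{--},\qquad \mathcal B_{n+1}\mathcal B_{n-1}=\mathcal B_n^{+-}\mathcal B_n^{-+}.$$

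Hence the recurrence holds as soon as $\square(\mathcal B-\mathcal A)=1$.

Put $y_\pm=y\pm\frac n2$, $P=x+b-\frac n2$ and $Q=x+d-1+\frac n2$. For (1.4a) take

$$\frac{\mathcal A}{\mathcal B}=\frac{(P+ay_-)(Q+cy_+)}{(P+ay_+)(Q+cy_-)},\qquad \mathcal B-\mathcal A=n(aQ-cP).$$

For (1.4b) take

$$\frac{\mathcal A}{\mathcal B}=\frac{(P^2-a^2y_-^2)(Q^2-c^2y_+^2)}{(P^2-a^2y_+^2)(Q^2-c^2y_-^2)},\qquad \mathcal B-\mathcal A=2ny\,(c^2P^2-a^2Q^2).$$

For (1.4d) take

$$\frac{\mathcal A}{\mathcal B}=\frac{(x+y-n)(4x-2y-n)(4y-2x-n)}{(x+y)(4x-2y+3n)(4y-2x+3n)},\qquad \mathcal B-\mathcal A=n(6x+n)(6y+n).$$

For (1.4c) take

$$Y_n=\frac{L^2-v^2}{L^2-u^2}\cdot\frac{L^2-u^2(n+1)^2}{L^2-v^2(n+1)^2},\qquad Z_n=\frac{L^2}{L^2-u^2}\cdot\frac{\alpha\beta\,n(n+2)}{L^2-v^2(n+1)^2}.$$

In this last case the second factors satisfy the recurrence as before. The first factors satisfy it because they are $\square L$ and $L^2/(L^{++}L^{--})$. In all four cases $Y_0=1$ and $Y_1=\square T$. $\blacksquare$

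From now on we assume that every $Z_n$ splits, and in particular is nonzero. This holds under the hypotheses of Theorem 2, and also if $T$ has a product formula. In both cases only finitely many slopes occur.

For a rational function, $\deg$ is the degree of the numerator minus that of the denominator, and the *height* is the larger of these two degrees. The *leading form* is the quotient of the top homogeneous parts. A rational function of one variable is *monic* if it is a quotient of monic polynomials.

For each slope other than those of $x$ and $y$, fix a form $L=\alpha x+\beta y$ with coprime nonzero integers $\alpha,\beta$. We call these forms *directions*; their signs are at our disposal. A split function is uniquely a function of $x$, times a function of $y$, times a product of monic functions $g_L(L)$ over the directions (up to moving a constant between the first two factors). We call $g_L$ its *$L$-part*.

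For a given direction put $u=\frac{\alpha+\beta}2$ and $v=\frac{\alpha-\beta}2$, so that $u^2-v^2=\alpha\beta$. Write $g[h]=g(L+h)\,g(L-h)$. For a function of $L$ we have $\square g=g[v]/g[u]$. As $L\to\infty$,

$$\log\square g=-\alpha\beta\,(\log g)''+\tfrac1{12}(v^4-u^4)(\log g)''''+\cdots.\tag{2.3}$$

In particular, $\square g=1$ forces $g=1$ for monic rational $g$.

By (2.2) and induction, $Y_n=\prod_Lf_{n,L}(L)$ with $f_{n,L}(\infty)=1$. If $z_{n,L}$ denotes the $L$-part of $Z_n$, then

$$f_{n+1,L}\,f_{n-1,L}=f_{n,L}[u]\;\square z_{n,L}.\tag{2.4}$$

Let $e_L$ be the sum of the integers $\pm k$ over the factors $\Gamma(kL+c)^{\pm1}$ of $T$. Then $\log f_{1,L}=-e_L\alpha\beta/L+O(L^{-2})$. With $\Delta^2\mu(n)=\mu(n+1)-2\mu(n)+\mu(n-1)$, equations (2.3) and (2.4) give

$$\log f_{n,L}=\alpha\beta\Big(-\frac{e_Ln}{L}+\frac{\mu_L(n)}{L^2}+O(L^{-3})\Big),\qquad\mu_L(0)=0,\qquad\Delta^2\mu_L(n)=\deg z_{n,L}.\tag{2.5}$$

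We call $T$ *balanced* if all $e_L$ vanish. Let $S_n=\{L:f_{n,L}\ne1\}$. This set is nonempty for $n\ge1$, and $T$ is univariate exactly when $|S_1|=1$.

**Lemma 4.** *Let $n\ge1$. Then*

$$Z_n=N_n\prod_{L\in S_n}(1-f_{n,L}),\tag{2.6}$$

*where $N_n$ is a split polynomial with no factor in a direction from $S_n$. Moreover, all the functions $1-f_{n,L}$ with $L\in S_n$ vanish at infinity to the same order $s_n$. If $1-f_{n,L}\sim c_LL^{-s_n}$, then the leading form of $Z_n$ is $\sum_Lc_LL^{-s_n}$, and $\deg N_n=s_n(|S_n|-1)$.*

*Proof.* Let $L\in S_n$. Use $L$ and $y$ as coordinates, and let $y\to\infty$ with $L$ fixed. Then $Z_n=1-Y_n$ tends to $1-f_{n,L}(L)$. On the other hand, since $Z_n$ splits, it is asymptotic to $Cy^mz_{n,L}(L)$ with $C$ and $m$ independent of $L$. So $1-f_{n,L}=Cz_{n,L}$. All poles of $Z_n$ are poles of $Y_n$ and hence have directions in $S_n$. This proves (2.6).

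Let $s$ be the smallest of the orders of vanishing. The leading form of $1-\prod f_{n,L}$ is $\sum c_LL^{-s}$, summed over the $L$ of order $s$. By (2.6) it has a pole along $L=0$ for every $L\in S_n$. So all orders equal $s$. $\blacksquare$

Two consequences will be used throughout. First, for $L\in S_n$ the recurrence (2.4) involves only the functions $f_n=f_{n,L}$:

$$f_{n+1}f_{n-1}=f_n[u]\;\square(1-f_n).\tag{2.7}$$

Second, with $\Phi_{n,L}=(1+f_{n,L})/(1-f_{n,L})$, equation (2.6) becomes

$$\prod_{L\in S_n}(\Phi_{n,L}+1)-\prod_{L\in S_n}(\Phi_{n,L}-1)=2^{|S_n|}N_n.\tag{2.8}$$

**Lemma 5.** *Let $|S_n|\ge2$ and $L\in S_n$. The number of finite poles of $\Phi_{n,L}$, counted with multiplicity, is at most the order to which $\sum_{M\in S_n\setminus\{L\}}c_MM^{-s_n}$ vanishes along $L=0$. In particular, $\Phi_{n,L}$ is a polynomial if $|S_n|=2$.*

*Proof.* Write $f=f_{n,L}$ and $Y_n=fg$, so that $Z_n=(1-f)+f\cdot(1-g)$. Let $P(L)$ be the numerator of $1-f$; its zeros are the finite poles of $\Phi_{n,L}$. By (2.6), $P$ divides the numerator of $Z_n$. Since $f=1$ at the zeros of $P$, it also divides the numerator of $1-g$. Now take leading forms. $\blacksquare$

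## 3. Unbalanced terms

In this section the finiteness of the set of slopes is not needed.

**Proposition 6.** *Suppose that all $Z_n$ split and that $T$ is neither balanced nor univariate. Then, up to symmetries, $T$ is equivalent to (1.4a), (1.4b) or (1.4d).*

*Proof.* We first find the possible directions by letting $n$ tend to infinity. Then we determine the term itself.

*Step 1. The directions do not depend on $n$.* By (2.5), $1-f_{n,L}$ vanishes at infinity to order one exactly when $e_L\neq0$. So Lemma 4 gives $s_n=1$ and $S_n=\{L:e_L\ne0\}$ for all $n\ge1$. Call these directions $L_k=\alpha_kx+\beta_ky$, $k=1,\dots,r$, where $r\ge2$. Choose their signs so that $e_{L_k}>0$.

For any other direction $L$ we have $\mu_L(n)=0$ for all $n$, hence $\deg z_{n,L}=0$. Since $z_{n,L}$ divides the polynomial $N_n$, it equals 1. Thus $N_n$ is a polynomial in $x$ times a polynomial in $y$, of total degree $r-1$.

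*Step 2. The limit $n\to\infty$.* The sum in Lemma 5 has a numerator of degree $r-2$. Hence $\Phi_{n,k}=\Phi_{n,L_k}$ has at most $r-2$ finite poles, and $f_{n,L_k}$ has height at most $r-1$.

So Lemma A2 applies. It shows that $e_{L_k}=1$ and $\min(|\alpha_k|,|\beta_k|)=1$. It also shows that, after the substitution $x=n\xi/2$, $y=n\eta/2$, the expansion of $\Phi_{n,k}$ at infinity converges coefficientwise to

$$\Phi_k=\frac{\alpha_k\xi+\beta_k\eta-1}{\alpha_k\beta_k}.$$

Each homogeneous component of the left side of (2.8) involves only finitely many of these coefficients, and the top component does not depend on $n$. Polynomials of bounded degree of the form $a(\xi)b(\eta)$ form a closed set. Hence

$$\prod_k(\Phi_k+1)-\prod_k(\Phi_k-1)=a(\xi)\,b(\eta),\qquad p+q=r-1,\tag{3.1}$$

where $p=\deg a$ and $q=\deg b$. These are also the degrees of $N_n$ in $x$ and in $y$.

*Step 3. The possible directions.* Put $t_k=\beta_k/\alpha_k$. These numbers are real, nonzero and distinct.

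As polynomials in $\xi$, the two products in (3.1) have degree $r$, and their difference has degree $r-1-q$. So the first $q$ power sums of their roots agree. The roots are $\rho_k-\beta_k$ and $\rho_k+\beta_k$ respectively, where $\rho_k=(1-\beta_k\eta)/\alpha_k$. The first three power sums give the conditions

$$\sum\beta_k=0,\qquad\sum\beta_k\rho_k=0,\qquad\sum(3\beta_k\rho_k^2+\beta_k^3)=0.$$

The third is impossible, because the coefficient of $\eta$ in it is $-6\sum t_k^2$. Hence $q\le2$, and by symmetry $p\le2$. Moreover,

$$\begin{aligned}q\ge1&\ \Rightarrow\ \textstyle\sum\beta_k=0,&\qquad q=2&\ \Rightarrow\ \textstyle\sum t_k=\sum\beta_kt_k=0,\\ p\ge1&\ \Rightarrow\ \textstyle\sum\alpha_k=0,&\qquad p=2&\ \Rightarrow\ \textstyle\sum1/t_k=0.\end{aligned}\tag{3.2}$$

Let $I=\{k:|\beta_k|\ge2\}$ and $J=\{k:|\alpha_k|\ge2\}$. These sets are disjoint. For $k\notin J$ the number $t_k$ is an integer, and for $k\in J$ it is the reciprocal of an integer, with $|t_k|\le\frac12$. If $q=2$, then $\sum_{k\in J}t_k$ is an integer. In that case $|J|\ne1$, and if $|J|=2$ the two values $t_k$, $k\in J$, are opposite. The same holds for $I$ if $p=2$.

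By transposition we may assume $p\le q$. The case $(p,q)=(0,1)$ is left to Step 4. Four cases remain.

*Case $(p,q)=(0,2)$.* Here $r=3$. If $|J|=2$, the third $t_k$ would vanish. If $|J|=3$, then $\sum\beta_k$ would be odd. So all $\alpha_k=\pm1$. The equations $\sum t_k=\sum\alpha_kt_k=0$ force the $\alpha_k$ to be equal. But then $\sum\beta_kt_k=\pm\sum t_k^2\ne0$, so this case does not occur.

*Case $(p,q)=(2,2)$.* Here $r=5$. By parity, $I$ and $J$ are nonempty. So both have at least two elements, and one of them has exactly two, with opposite values $t_k$. The other three values satisfy $\sum t_k=\sum1/t_k=0$, which implies $\sum t_k^2=0$. This case does not occur either.

*Case $(p,q)=(1,2)$.* Here $r=4$. Suppose that $J$ is empty. Then two of the $\alpha_k$ are $1$ and two are $-1$. From $\sum t_k=\sum\alpha_kt_k=0$, the corresponding values $t_k$ are $\pm t$ and $\pm t'$. Then $\sum\beta_kt_k=2t^2-2t'^2\ne0$. Hence $|J|\ge2$.

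Suppose next that $I$ is nonempty. Then $|J|=3$ contradicts $\sum t_k=0$. So $|J|=2$ and $(t_k)=(t',-t',t,-t)$ with $|t'|\le\frac12$ and $t\ge2$. In the equation

$$(\beta_1-\beta_2)t'+(\beta_3-\beta_4)t=0$$

the first term has absolute value at most 1, and the second is $0$ or $\pm2t^2$. So $\beta_1=\beta_2$ and $\beta_3=\beta_4$. This gives $\sum\beta_k=\pm2\pm2t\ne0$, a contradiction.

Therefore all $\beta_k=\pm1$, and (3.2) gives

$$(L_k)=(ax+y,\ -ax+y,\ cx-y,\ -cx-y)\tag{3.3}$$

with distinct positive integers $a,c$.

*Case $(p,q)=(1,1)$.* Here $r=3$. By parity, $I$ and $J$ are nonempty. After transposition we may assume $J=\{3\}$. After reflections and renumbering, $(\alpha_k)=(1,1,-2)$ and $(\beta_k)=(c+1,-c,-1)$ with $c\ge1$. Put $w=\xi-1$ and $K=c(c+1)$. Half of the left side of (3.1) is

$$\Phi_1\Phi_2+\Phi_1\Phi_3+\Phi_2\Phi_3+1=-\Big(2+\frac1{2K}\Big)w\eta+\frac{3}{2K}\,w-3\eta+1.$$

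This factors if and only if $2+\frac1{2K}=\frac9{2K}$, that is, $c=1$. After one more reflection and renumbering,

$$(L_k)=(x+y,\ y-2x,\ x-2y).\tag{3.4}$$

*Step 4. Two or four directions.* Let $\min(|\alpha|,|\beta|)=1$. A direct substitution shows that

$$\Phi_n=\frac{2(L+\gamma)-n}{\alpha\beta\,n}\tag{3.5}$$

corresponds to the solution of (2.7) with $f_0=1$ and $f_1=\square\Gamma(L+\gamma)$. Hence, if $\Phi_{1,k}$ has no finite pole, then the factor of $T$ in direction $L_k$ is equivalent to some $\Gamma(L_k+\gamma_k)$, and (3.5) holds for all $n$.

Let $(p,q)=(0,1)$, so that $r=2$. By Lemma 5, $T$ is equivalent to $\Gamma(L_1+\gamma_1)\Gamma(L_2+\gamma_2)$, and $\beta_1=-\beta_2$ by (3.2). If $|\beta_1|=1$, this is a transpose of (1.4a). Otherwise $\alpha_1=\alpha_2=\pm1$, and a translation in $y$ makes $\gamma_1=\gamma_2$. We get (1.4b) with $c=0$.

Now consider (3.3). At the point $(1,-a)$ of the line $L_1=0$ we have

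$$\sum_{k\ne1}\frac{\alpha_k\beta_k}{L_k}=\frac{3c^2+a^2}{2(a^2-c^2)}\ne0.$$

The other three directions behave in the same way, by symmetry. By Lemma 5, $T$ is equivalent to $\prod_k\Gamma(L_k+\gamma_k)$. Compare second power sums as in Step 3, this time in (2.8) with $n=1$. We obtain $\sum t_k\gamma_k=0$, that is,

$$(\gamma_1-\gamma_2)/a=(\gamma_3-\gamma_4)/c.$$

A translation in $x$ makes both sides zero. So $T$ is a transpose of (1.4b).

*Step 5. The exceptional term.* It remains to treat (3.4). The sum in Lemma 5 does not vanish along $L_2=0$ or along $L_3=0$. So (3.5) holds for these two directions. After a translation we have $\gamma_2=\gamma_3=0$, that is, $\Phi_{n,k}=\frac12-L_k/n$ for $k=2,3$.

Write $L=x+y$ and $\Sigma=\Phi_{n,2}+\Phi_{n,3}=1+L/n$. Then (2.8) reads

$$\Phi_{n,1}\Sigma+\frac{\Sigma^2}4-\frac{9L^2}{4n^2}+\frac{9xy}{n^2}+1=4N_n.$$

So $4N_n-9xy/n^2$ is a function of $L$. Since $N_n$ is a linear function of $x$ times a linear function of $y$, this forces $4N_n=9(x+A)(y+A)/n^2$ for some $A=A(n)$. With $h=3A/n-\frac32$ we obtain

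$$\Phi_{n,1}=2\Sigma+3h+\frac{h^2-1}{\Sigma}.$$

By (2.5) we also have $\Phi_{n,1}=2L/n+2\mu_L(n)/n^2+O(1/L)$, where $\mu_L(0)=0$ and $\Delta^2\mu_L=-1$. Comparing constant terms gives $h=-1+b/n$, with $b$ independent of $n$. Therefore

$$f_{n,L}=\frac{(2L+2n+b)(L-n+b)}{(2L+b)(L+n+b)},\qquad1-f_{n,L}=\frac{2n(L+n)}{(2L+b)(L+n+b)}.$$

Insert this in (2.7), where $u=1$ and $v=0$. With $z=L+n$, what remains after cancellation is

$$(z^2-1)(z+b)^2=z^2\big((z+b)^2-1\big).$$

So $b=0$. Then $f_{1,L}=(L-1)/L=\square\Gamma(L)$, and $T$ is equivalent to (1.4d). $\blacksquare$

## 4. Balanced terms

Call a function of $L$ *quadratic* if it has the form

$$\frac{(L+c)^2-A}{(L+c)^2-B},\qquad A\ne B.\tag{4.1}$$

**Proposition 7.** *Suppose that all $Z_n$ split, with finitely many slopes altogether, and that $T$ is balanced and not univariate. Then, up to symmetries, $T$ is equivalent to (1.4b) with $a=c$.*

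*Proof.* Here the sets $S_n$ might vary with $n$. We determine them for large $n$ and then run the recurrence backwards.

*Step 1. The directions for large $n$.* Let $\mathcal D$ be a finite set containing all directions that occur in $Y_1$ or in some $Z_n$. We have $s_n\ge2$ for all $n\ge1$. By (2.5) and Lemma 4, $\Delta^2\mu_L(n)$ equals $-s_n$ for $L\in S_n$ and is nonnegative otherwise. Also,

$$\sum_{L\in\mathcal D}\Delta^2\mu_L(n)\le\deg Z_n=-s_n\le-2.$$

Hence the real part of $\sum_L\mu_L(n)$ tends to $-\infty$. For large $n$, therefore, some $\mu_L(n)$ is nonzero. It follows that $s_n=2$, that $S_n=\{L:\mu_L(n)\ne0\}$, and that $\deg N_n\le2|\mathcal D|$.

Let $S$ be the set of $L$ with $\mu_L(n)\ne0$ for all large $n$. For such $L$ we have $\mu_L(n)=-n^2+O(n)$.

If $L\notin S$, then between two consecutive large zeros $n_0<n_1$ of $\mu_L$ we have $\mu_L(n)=(n-n_0)(n_1-n)$. So $\mu_L(n)\geq0$ for large $n$, and

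$$n_1-n_0-1\le\Delta^2\mu_L(n_0)\le2|\mathcal D|.$$

Thus $\mu_L$ is bounded for $L\notin S$. In particular, $S$ is not empty.

The leading form of $Z_n$ is $W_n=-\sum_L\alpha\beta\,\mu_L(n)/L^2$, and

$$\frac{W_n}{n^2}\longrightarrow W=\sum_{L\in S}\frac{\alpha\beta}{L^2}=\sum_{L\in S}\frac{t_L}{(x+t_Ly)^2},\qquad t_L=\frac\beta\alpha.$$

By (2.6), there are only finitely many possibilities for $W_n$ up to a constant factor. So $W_n$ is proportional to $W$ for all large $n$. For large $n$ it follows that $S_n=S$, that $\mu_L(n)$ is the same for all $L\in S$, and that $\mu_L(n)=0$ for $L\notin S$.

By the last property, $N_n$ has only factors in $x$ alone or in $y$ alone. Hence

$$W\prod_{L\in S}L^2=Cx^py^q,\qquad p+q=2|S|-2.$$

Expanding in $y$ gives $W=x^{-2}\sum t_L-2x^{-3}y\sum t_L^2+\cdots$. So $q\le1$, and by symmetry $p\le1$. Thus $|S|\le2$, and if $|S|=2$ then $\sum t_L=0$.

If $|S|=1$, then (2.2), read backwards, shows that every $Y_n$ is a function of a single direction. This is excluded. Therefore $S=\{L,L'\}$ with $L=\alpha x+\beta y$ and $L'=\alpha x-\beta y$.

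*Step 2. Regular indices.* Put $f_n=f_{n,L}$ and $g_n=1/f_{n,L'}$. Passing from $L$ to $L'$ exchanges $u$ and $v$. One checks that (2.7) for $f_{n,L'}$ is equivalent to (2.7) for $g_n$ with the values $u,v$ that belong to $L$.

Call $n$ *regular* if $S_n=S$, $s_n=2$ and $\mu_L(n)=\mu_{L'}(n)$. All large $n$ are regular, and $0$ is not.

Let $n$ be regular. By Lemma 5, $f_n$ and $g_n$ are quadratic, with parameters $(c_n,A_n,B_n)$ and $(c_n',A_n',B_n')$, say. By (2.5),

$$\kappa_n:=A_n-B_n=A_n'-B_n'=-\alpha\beta\mu_L(n).$$

The numerator of $Z_n=1-f_n(L)/g_n(L')$ contains the factor

$$(L'+c_n')^2-(L+c_n)^2+B_n-B_n'.$$

This must split, so $B_n=B_n'$ and $A_n=A_n'$. It also follows that $Z_n$ involves no directions other than $L$ and $L'$.

*Step 3. Every $n\ge1$ is regular.* Let $m\ge0$ be the largest index that is not regular. By (2.4) at $n=m+1$ we have $S_m\subseteq S$.

For $n\ge m+2$, equations (2.7) and (2.3) give

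$$\frac{\kappa_{n+1}}{(L+c_{n+1})^2}+\frac{\kappa_{n-1}}{(L+c_{n-1})^2}=\frac{2\kappa_n+2\alpha\beta}{(L+c_n)^2}+O(L^{-4}).$$

Hence $\kappa_{n+1}(c_{n+1}-c_n)=\kappa_{n-1}(c_n-c_{n-1})$. So $\kappa_n\kappa_{n+1}(c_{n+1}-c_n)$ is constant for $n>m$, and therefore $c_{n+1}-c_n\to0$.

For $n>m$ the function $1-f_n$ has no finite zeros. So (2.7) shows that the zeros and poles of all these $f_n$ lie in finitely many cosets of $\frac12\mathbb Z$. The numbers $c_n$ then lie in finitely many cosets of $\frac14\mathbb Z$. Thus $c_{n+1}=c_n$ for large $n$, and hence for all $n>m$. The same applies to $c_n'$, and after a translation $c_n=c_n'=0$.

Now $f_n=g_n$ for $n>m$, and (2.7) gives $f_m=g_m$. Suppose that $m\ge1$. Then $f_m\ne1$, and the leading form of $Z_m$ is a multiple of $L^{-s_m}-L'^{-s_m}$. This has rational slopes only if $s_m\le2$. So $m$ is regular, a contradiction.

*Step 4. Identification of $T$.* We now know that $\square T=f_1(L)/f_1(L')$, where $f_1$ and $f_2$ are quadratic with $c=0$. By Lemma A3, after a transposition if necessary,

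$$f_1(L)=\frac{h(L-\beta/2)}{h(L+\beta/2)},\qquad h(L)=\frac{L-w}{L+w}.$$

So $T$ is equivalent to any term satisfying $T(x+\frac12,y)/T(x-\frac12,y)=h(L)h(L')$. Such a term is (1.4b) with $a=c=\beta/\alpha$, $b=\frac12-w/\alpha$ and $d=\frac12+w/\alpha$. $\blacksquare$

Propositions 3, 6 and 7 prove Theorem 2. They also prove Theorem 1 for terms that are not univariate.

## 5. Univariate terms

**Proposition 8.** *A univariate term with a product formula is, up to symmetries, equivalent to (1.4a) or (1.4c).*

*Proof.* Let $S_1=\{L\}$, with $e=e_L\ge0$. By (2.2), all $Y_n$ are functions of $L$. By hypothesis $Z_n=Z(L,n)$, where $Z$ splits. Put $Y=1-Z$. Then, identically in $L$ and $n$,

$$Y(L,n+1)\,Y(L,n-1)=Y[u]\;\square Z.\tag{5.1}$$

*Step 1. $Y$ is a product of factors of degree one.* An irreducible polynomial in $L,n$ of higher degree is not invariant under any nonzero translation. Suppose that one occurs in $Y$. Among its translates by $(iu,j)$, $i,j\in\mathbb Z$, that occur in $Y$, choose one with $j$ maximal. Its next translate in $n$ occurs in $Y(L,n+1)$ and nowhere else in (5.1). This is impossible.

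Since $Y\to1$ as $L\to\infty$, we can write

$$Y=\prod_\gamma G_\gamma(L+\gamma n),\qquad Z=\zeta(n)\prod_\gamma H_\gamma(L+\gamma n),$$

with monic rational functions $G_\gamma,H_\gamma$. Setting $n=1$ in (5.1) gives $Y(L,0)=1$. Separating the slopes in (5.1) gives

$$G_\gamma[\gamma]/G_\gamma[u]=H_\gamma[v]/H_\gamma[u].\tag{5.2}$$

Put $\rho=(\gamma^2-u^2)/(v^2-u^2)$. Expanding (5.2) at infinity shows that $\deg H_\gamma=\rho\deg G_\gamma$. If both degrees are zero, it shows that

$$\log H_\gamma(\ell)=\rho\log G_\gamma(\ell)+O(\ell^{-3}).\tag{5.3}$$

*Step 2. The leading form.* Let $F=\prod_\gamma(L+\gamma n)^{\deg G_\gamma}$ be the leading form of $Y$. The coefficient of $L^{-m}$ in $\log Y$ is a polynomial in $n$ of degree at most $m$. Its coefficient of $n^m$ is the coefficient of $(n/L)^m$ in $\log F$.

If $e>0$, then $1-F$ vanishes at $n=0$ to order $s=1$, by (2.5). If $e=0$, then $\Delta^2\mu_L\le-2$, so the order is $s=2$. In both cases $1-F$ is the leading form of $Z$. Thus Lemma A1 applies and determines $F$.

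*Step 3. Ordinary slopes.* Call $\gamma$ *ordinary* if $c=F(-\gamma,1)$ is neither $0$ nor $\infty$. By Lemma A1 we then also have $c\ne1$. Substitute $L=\ell-\gamma n$ in $Y+Z=1$ and let $n\to\infty$. The first two terms of the expansion give

$$cG_\gamma+(1-c)H_\gamma=1,\qquad cG_\gamma\cdot(\lambda\ell+\lambda')+(1-c)H_\gamma\cdot(\nu\ell+\nu')=0.\tag{5.4}$$

Here $\lambda',\nu'$ are constants, and $\lambda,\nu$ are the values of $\partial_L\log F$ and $\partial_L\log(1-F)$ at $(-\gamma,1)$. Note that $c\lambda+(1-c)\nu=0$.

Suppose that $\log G_\gamma$ has a nonzero term of order $\ell^{-1}$. Then (5.3) and the first equation in (5.4) give

$$c+(1-c)\rho=0,\qquad c+(1-c)\rho^2=0.$$

This is impossible for $c\ne0,1$. Hence $G_\gamma=1+O(\ell^{-2})$.

If $\lambda\ne0$, then $\lambda\ne\nu$, and solving (5.4) shows that $G_\gamma$ has height at most one. So $G_\gamma=H_\gamma=1$. By the explicit form of $F$, we have $\lambda=0$ only if $s=2$ and $\gamma=0$, and this $\gamma$ is ordinary only if $uv\ne0$. Let $G,H$ denote $G_0,H_0$ in that situation, and let $G=H=1$ otherwise.

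*Step 4. The remaining slopes.* At a zero of $F$ we have $\gamma^2=u^2$, so (5.2) gives $H_\gamma=1$. At a pole of $F$ we have $\gamma^2=v^2$, so (5.2) gives $H_\gamma=G_\gamma$. Collecting the factors at the zeros into $\mathcal A$ and those at the poles into $1/\mathcal B$, we obtain

$$Y=G(L)\,\frac{\mathcal A}{\mathcal B},\qquad G(L)\,\mathcal A+\zeta(n)H(L)=\mathcal B.\tag{5.5}$$

No slope of $\mathcal A$ or of $\mathcal B$ occurs in any other factor of the second equation. Hence $\mathcal A$ and $\mathcal B$ are polynomials. Their leading forms are the numerator and the denominator of $F$.

If $s=1$, then $Y(L,0)=1$ shows that $Y$ is a translate of $F$ in $L$. By (3.5), $T$ is equivalent to $\Gamma(L+\gamma)$ with $\min(|\alpha|,|\beta|)=1$. This is (1.4a) with $c=0$.

If $s=2$ and $G=1$, then $H=1$ by (5.4), and $\mathcal B-\mathcal A=\zeta(n)$. So $Y_1$ and $Y_2$ are quadratic. After a translation, Lemma A3 gives (1.4a) with $a=c$, as in Step 4 of Section 4.

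Finally let $s=2$ and $G\ne1$. Write

$$\mathcal A=(L+un+a)(L-un+a'),\qquad\mathcal B=(L+vn+b)(L-vn+b').$$

From $Y(L,0)=1$ and $G=1+O(L^{-2})$ we get $a+a'=b+b'$. After a translation both sums are zero.

By (5.5), $\zeta$ is a polynomial of degree at most two. The coefficients of $n^2$ and $n$ in (5.5) show that $u^2G-v^2$ and $u(a'-a)G-v(b'-b)$ are constant multiples of $H$. Since $G$ is not constant, there is an $h$ with $a=hu$ and $b=hv$. Hence $h\ne0$ and

$$G=\frac{L^2-v^2h^2}{L^2-u^2h^2},\qquad H=\frac{L^2}{L^2-u^2h^2},\qquad Y=G\cdot\frac{L^2-u^2(n+h)^2}{L^2-v^2(n+h)^2}.$$

Compare the coefficients of $L^{-6}$ in the logarithm of (5.2) with $\gamma=0$. After division by $-10u^2(u^2-v^2)h^2$, the result is

$$(u^2+v^2)h^2+u^2=u^2h^2+u^2+v^2.$$

So $h^2=1$. The value $h=-1$ gives $Y_2=1$, hence $D_3=0$, which is excluded. The value $h=1$ gives the solution that belongs to (1.4c). $\blacksquare$

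This completes the proof of Theorem 1.

## 6. Nonintersecting lattice paths

Let $(a_1,a_2)$ and $(b_1,b_2)$ be linearly independent integer vectors. Consider lattice paths with unit steps east and north, from the points $i(a_1,a_2)$ to the points $(m_1,m_2)+j(b_1,b_2)$. The Gessel–Viennot determinant [7] for these points is

$$\det_{0\le i,j\le n-1}\binom{m_1+m_2+(b_1+b_2)j-(a_1+a_2)i}{m_1+b_1j-a_1i}.\tag{6.1}$$

Put $a_3=-a_1-a_2$ and $b_3=-b_1-b_2$.

**Corollary 9.** *The determinants (6.1) have a product formula in $m_1,m_2,n$ if and only if, after possibly exchanging $a$ and $b$ and permuting the indices $1,2,3$ in both simultaneously, one of the following holds:*

1. $(a_1,a_2,a_3)=(1,-1,0)$;
2. $(a_1,a_2,a_3)=\pm(1,1,-2)$ *and* $b_3=0$.

*Proof.* Put $L_k=a_kx-b_ky$, $m_1=-L_1$ and $m_2=-L_2$. Then (6.1) is (1.2) for a term equivalent to $\Gamma(L_1)\Gamma(L_2)\Gamma(L_3+1)$. In the two listed cases this is (1.4a) with $a\ne c$, or (1.4b) with $c=0\ne a$. The formulas in Proposition 3 show that no $Z_n$ vanishes.

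For the converse, note that the nonzero forms $e_LL$ are determined by $\square T$. Here they are those $L_k$ that involve both variables, and there is at least one, because the $L_k$ are pairwise non-proportional. By Theorem 1, up to symmetries, they are

- a single form $x+ay$,
- a pair $x+ay,\ -x-cy$,
- a pair $x+ay,\ x-ay$, or
- the three forms in (1.4d).

Since $L_1+L_2+L_3=0$, the first two possibilities give case 1, and the third gives case 2. The fourth does not occur: the three arguments in (1.4d) add up to 0, ours add up to 1, and symmetries preserve this sum. $\blacksquare$

In particular, the two-parameter extension $\det\binom{x+y+i+j}{x+2i-j}$ of the Mills–Robbins–Rumsey determinant has no product formula. So the shift by $-1$ in the numerator of (1.1) cannot be dropped. Similarly, the entries in [10, Theorem 8] contain the balanced factor $y-x+3j-3i$ next to unbalanced ones. By Lemma 4, such determinants cannot all split, which accounts for the additional polynomial factor in that evaluation.

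## Appendix

Fix a direction $L=\alpha x+\beta y$, with $u$ and $v$ as in Section 2. Write $\operatorname{ord}_\gamma$ for the order of vanishing along $L+\gamma n=0$.

**Lemma A1.** *Let $F=1+c\,(n/L)^s+\cdots$ be a rational function of $L/n$, with $c\ne0$ and $s\in\{1,2\}$. Suppose that*

$$(\gamma^2-u^2)\operatorname{ord}_\gamma F=(v^2-u^2)\operatorname{ord}_\gamma(1-F)\qquad\text{for all }\gamma\in\mathbb C.\tag{A.1}$$

*If $s=2$, then $F=(L^2-u^2n^2)/(L^2-v^2n^2)$. If $s=1$ and $c=-e\alpha\beta$ with a positive integer $e$, then $e=1$, $\min(|\alpha|,|\beta|)=1$, and*

$$F=\frac{2L-n-\alpha\beta n}{2L-n+\alpha\beta n}.\tag{A.2}$$

*Proof.* At a zero of $1-F$ the left side of (A.1) would vanish and the right side would not. So $1-F$ vanishes only at $n=0$, and $F$ has height $s$. By (A.1), the zeros of $F$ have $\gamma=\pm u$ and its poles have $\gamma=\pm v$.

If $s=2$, the sum of the zeros equals the sum of the poles. As $u^2\ne v^2$, both sums are zero.

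If $s=1$, then $F=(L+\gamma_1n)/(L+\gamma_2n)$ and $e\alpha\beta=\gamma_2-\gamma_1\in\{\pm\alpha,\pm\beta\}$. So $e=1$ and $\min(|\alpha|,|\beta|)=1$. Finally, $\gamma_1+\gamma_2=(v^2-u^2)/(\alpha\beta)=-1$. $\blacksquare$

**Lemma A2.** *Let $f_0=1,f_1,f_2,\dots$ be rational functions of bounded height that satisfy (2.7). Suppose that $f_n=1-en\alpha\beta/L+O(L^{-2})$ with a positive integer $e$. Then $e=1$ and $\min(|\alpha|,|\beta|)=1$. Moreover, as $n\to\infty$, the series $f_n(n\lambda/2)$ in $1/\lambda$ converges coefficientwise to $(\lambda-1-\alpha\beta)/(\lambda-1+\alpha\beta)$.*

*Proof.* Write $f_n=1+\sum_{m\ge1}A_m(n)L^{-m}$ and $\log f_n=\sum_{m\ge1}B_m(n)L^{-m}$. We claim that $A_m$ and $B_m$ are polynomials in $n$ of degree at most $m$. They vanish at $n=0$.

The claim holds for $m=1$. Suppose that it holds below $m$. Then the coefficient of $L^{-j}$ in $L(1-f_n)/(en\alpha\beta)$ is a polynomial of degree at most $j$, for $j\le m-2$. Take the coefficient of $L^{-m}$ in the logarithm of (2.7). It expresses $\Delta^2B_m(n)$, for $n\ge1$, as a polynomial of degree at most $m-2$. This proves the claim for $B_m$, and hence for $A_m$.

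Let $a_m$ be the coefficient of $n^m$ in $A_m$, and put $F=1+\sum a_m(n/L)^m$. The terms $n^{m-2}L^{-m}$ in the logarithm of (2.7) give

$$(\partial_n^2-u^2\partial_L^2)\log F=(v^2-u^2)\,\partial_L^2\log(1-F).\tag{A.3}$$

We now use Kronecker's theorem: a series $\sum_{m\ge1}A_mL^{-m}$ is a rational function of height at most $d$ if and only if the Hankel matrix $(A_{i+j-1})_{i,j\ge1}$ has rank at most $d$. If $d$ bounds the heights of the $f_n$, then all minors of size $d+1$ of $(A_{i+j-1}(n))$ vanish for every $n$. The coefficient of the highest possible power of $n$ in such a minor is the corresponding minor of $(a_{i+j-1})$. So $F$ is rational.

Comparing double poles in (A.3) gives (A.1). The assertions now follow from Lemma A1. $\blacksquare$

**Lemma A3.** *Let $f_0=1$ and $f_1=(L^2-a^2)/(L^2-b^2)$ with $a^2\ne b^2$. Suppose that the function $f_2$ given by (2.7) has height less than four. Then, after possibly exchanging $\alpha$ and $\beta$,*

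$$f_1(L)=\frac{h(L-\beta/2)}{h(L+\beta/2)},\qquad h(L)=\frac{L-w}{L+w},$$

*for some $w\in\mathbb C$.*

*Proof.* Equation (2.7) gives $f_2=(L^2-a^2)[u]\big/(L^2-b^2)[v]$. The numerator and the denominator must have a common zero, so one of the numbers $\pm a\pm u$ equals one of the numbers $\pm b\pm v$. For a suitable choice of the signs of $a$ and $b$, this says that $a-b$ equals $\alpha$ or $\beta$. If $a-b=\beta$, the assertion holds with $w=(a+b)/2$. $\blacksquare$
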